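\documentclass{article}

\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ort}{O}
\DeclareMathOperator{\Euc}{Euc}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\tr}{tr}

\newcommand{\Hy}{\mathbf{H}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}

\begin{document}

\title{\textbf{Density of cusp shapes from a single congruence}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of McReynolds' theorem that the cusp
shapes of arithmetic hyperbolic $(n+1)$--orbifolds are dense among the
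flat similarity classes of any closed flat $n$--manifold. Each orbifold
is defined by one explicit congruence, and no subgroup separability is
used. A trace computation shows that these orbifolds are already
manifolds, so the same construction proves Nimershiem's conjecture in
full.
\end{abstract}

\section{Main results}

Let $M$ be a closed flat $n$--manifold. Two flat metrics on $M$ are
\emph{similar} if they become isometric after one of them is rescaled.
We write $[g]$ for the class of $g$ and $\mathcal{S}(M)$ for the space
of these classes. The horospherical cross-sections of a cusp in a
finite volume hyperbolic $(n+1)$--orbifold are flat and similar to one
another. When they are similar to $(M,g)$, we call $[g]$ a \emph{cusp
shape} of the orbifold.

The question of which flat manifolds occur in cusps goes back to
Farrell and Zdravkovska \cite{FZ}. Long and Reid found an obstruction
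for hyperbolic manifolds with one cusp \cite{LR00}, and then showed
that every diffeomorphism type occurs in some arithmetic orbifold
\cite{LR02}. Nimershiem \cite{Nim} proved for $n=3$ that the cusp
shapes of hyperbolic manifolds are dense, and conjectured the same for
all $n$. McReynolds established the orbifold version
\cite[Thm.~1.1]{McR06}. Our purpose is to give a simpler proof of his
theorem.

\begin{thm}[Cusp shape density]\label{T:Orbifold}
For every closed flat $n$--manifold $M$, the cusp shapes of arithmetic
hyperbolic $(n+1)$--orbifolds are dense in $\mathcal{S}(M)$.
\end{thm}

As in \cite{McR06}, the dense set we produce consists of all the
arithmetic cusp shapes; see Theorem~\ref{T:Class}. One further
paragraph gives the conjecture itself, which McReynolds proved for tori
in \cite[Thm.~1.2]{McR06} and in general in \cite{McR09}.

\begin{thm}\label{T:Manifold}
For every closed flat $n$--manifold $M$, the cusp shapes of arithmetic
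hyperbolic $(n+1)$--manifolds are dense in $\mathcal{S}(M)$.
\end{thm}

The earlier proofs embed $\pi_1(M)$ in an arithmetic lattice, show that
it is separable there, and use separability to discard the unwanted
part of the cusp group. In \cite{McR06} separability comes from
\cite{McR04}, which rests on Mal'cev's theorem on polycyclic groups and
the congruence subgroup property for solvable groups. Long and Reid
\cite{LR02} obtain it from the separability of maximal abelian
subgroups, a case analysis for translation subgroups, and a passage to
finite extensions. Torsion is removed in a further cover \cite{McR09},
using $p$--adic closures, Jordan decomposition, and the finiteness of
the set of torsion conjugacy classes. The recent work of McCoy and Sell
\cite{MS} also realizes cusps by way of \cite{LR02} and \cite{McR09}.

We replace both covering arguments by a formula. Let $h$ be the order
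of the holonomy group. In suitable coordinates $\pi_1(M)$ is a group of
integral Lorentzian matrices, and our lattice consists of the integral
isometries that are congruent to one of these modulo $(2n+5)h^2$. Its
cusp group and its freedom from torsion are read off from the matrices.
Beyond basic hyperbolic geometry, Theorems~\ref{T:Orbifold} and
\ref{T:Manifold} use only Bieberbach's first theorem and the finite
covolume of integral orthogonal groups, both of which the earlier
proofs also need.

Several ingredients are borrowed. The embedding in a Lorentzian group
is that of \cite{LR02,McR06}, and an equivalent matrix appears in
\cite[\S4]{MS}. Long and Reid already separate translations by
reducing their entries modulo an integer. McReynolds removes torsion by
pulling back the image of $\pi_1(M)$ in a congruence quotient, using
characteristic polynomials for tori \cite[Prop.~3.8]{McR06} and a
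modulus found by compactness in general \cite{McR09}. What we add is
that one modulus, fixed in advance, does both jobs, and that this can
be checked directly.

\section{Preliminaries}

\subsection{Flat manifolds in integral coordinates}

Write $(A,v)$ for the affine map $x\mapsto Ax+v$ and $\tau_v$ for the
translation $(I,v)$. For a positive definite form $f(x)=x^TFx$, with
$F$ symmetric, set $\Euc(f)=\R^n\rtimes\Ort(f)$. A closed flat manifold
$(M,g)$ is the quotient of some $(\R^n,f)$ by a discrete, cocompact,
torsion free group $\Ga<\Euc(f)$. Bieberbach's first theorem
\cite{Charlap} states that
\[ L=\{v\in\R^n : \tau_v\in\Ga\} \]
is a lattice in $\R^n$ and that the group $\theta$ of linear parts of
$\Ga$ is finite. Put $h=|\theta|$. We call $[g]$ \emph{rational} if a
positive multiple of $f$ takes rational values on $L$. The following
normalization is classical.

\begin{lemma}\label{L:Coordinates}
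There are affine coordinates in which $\Ga<\Z^n\rtimes\GL(n;\Z)$ and
$L=h\Z^n$.
\end{lemma}

\begin{proof}
Let $\ga_1,\dots,\ga_h$ represent the cosets of the translation
subgroup, and let $o$ be the barycenter of the points $\ga_i(0)$. For
$\ga\in\Ga$ we have $\ga\ga_i=\tau_{v_i}\ga_{\sigma(i)}$ with $v_i\in
L$ and $\sigma$ a permutation, so $\ga(o)=o+\frac1h\sum v_i$. Take $o$
as origin and a basis of $\frac1hL$ as basis. The translation parts of
$\Ga$ are then integral. So are the linear parts, since they preserve
$L$.
\end{proof}

\subsection{Hyperbolic space and its cusps}

We recall the hyperboloid model; see \cite{Ratcliffe} for background.
On $\R\times\R^n\times\R$ consider the form of signature $(n+1,1)$
\[ q(s,x,t)=f(x)-st. \]
Then $\Hy^{n+1}=\{q=-1,\ t>0\}$ with the metric induced by $q$. Its
isometry group is the subgroup $\Ort^+(q)$ of $\Ort(q)$ that preserves
this sheet. The null vector $e=(1,0,0)$ determines a boundary point
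$[e]$. The pairing of $e$ with $(s,x,t)$ is $-t/2$, so the horospheres
centered at $[e]$ are the level sets $t=c>0$. They are parametrized by
\[ j_c(x)=\bigl(cf(x)+c^{-1},\ cx,\ c\bigr), \]
and since $t$ is constant, $j_c$ pulls the metric back to $c^2f$. For
$(A,v)\in\Euc(f)$, set
\begin{equation}\label{E:Psi}
\psi(A,v)=\begin{pmatrix} 1 & 2v^TFA & f(v)\\ 0 & A & v\\ 0&0&1
\end{pmatrix}.
\end{equation}

\begin{lemma}\label{L:Psi}
The map $\psi$ is an isomorphism from $\Euc(f)$ onto the stabilizer of
the vector $e$ in $\Ort^+(q)$, and $\psi(\ga)\circ j_c=j_c\circ\ga$.
\end{lemma}

\begin{proof}
Expanding $f(Ax+tv)$ shows that $\psi(A,v)$ preserves $q$ and gives the
stated identity. Visibly $\psi(A,v)$ also preserves $t$ and $e$. The
horosphere $j_1(\R^n)$ spans $\R^{n+2}$, because the functions
$f+1,x_1,\dots,x_n,1$ are linearly independent. Hence the identity
makes $\psi$ an injective homomorphism. An element of $\Ort^+(q)$
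fixing $e$ acts isometrically on this horosphere, so it agrees with
some $\psi(\ga)$ there, and therefore everywhere.
\end{proof}

Suppose that $\La<\Ort^+(q)$ is a lattice in which the stabilizer of
$[e]$ is $\psi(\Ga)$. Then $\Hy^{n+1}/\La$ has a cusp at $[e]$ whose
cross-sections are $j_c(\R^n)/\psi(\Ga)\cong(M,c^2g)$ for small $c$, so
its shape is $[g]$. Every cusp of shape $[g]$ can be put in this
position, since an isometry between horospheres extends to hyperbolic
space.

We quote two standard facts about
$\Ort^+(q;\Z)=\Ort^+(q)\cap\GL(n+2;\Z)$. Part (a) is a case of the
theorem of Borel and Harish-Chandra \cite{BHC}. For (b), see \cite{LM}
and the references in \cite[\S4]{MS}; it is needed only for the
converse in Theorem~\ref{T:Class}.

\begin{thm}\label{T:Arithmetic}
{\rm(a)} If $q'$ is a rational form of signature $(n+1,1)$, $n\geq1$,
then $\Ort^+(q';\Z)$ is an arithmetic lattice in
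$\Ort^+(q')\cong\Isom(\Hy^{n+1})$.

{\rm(b)} Up to conjugacy and commensurability, every noncocompact
arithmetic lattice in $\Isom(\Hy^{n+1})$ is of this form.
\end{thm}

\section{Proofs of Theorem~\ref{T:Orbifold} and Theorem~\ref{T:Manifold}}

Throughout this section we use the coordinates of
Lemma~\ref{L:Coordinates} and put
\[ m=(2n+5)h^2. \]

\subsection{Density of shapes}

There are two steps: every rational class is a cusp shape, and the
rational classes are dense. The first uses a familiar weak form of
Minkowski's lemma.

\begin{lemma}\label{L:Trace}
Let $X\in\GL(N;\Z)$ have finite order, where $N\leq n+2$. If $\tr
X\equiv N \pmod m$, then $X=I$.
\end{lemma}

\begin{proof}
The matrix $X$ is diagonalizable and its eigenvalues are roots of
unity. Thus $|\tr X-N|\leq 2N<m$, so $\tr X=N$ and every eigenvalue is
$1$.
\end{proof}

Let $[g]$ be rational, and rescale $g$ so that $F$ is an integer
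matrix. Formula \eqref{E:Psi} shows that $\psi(\Ga)<\Ort^+(q;\Z)$.
Define
\begin{equation}\label{E:Lattice}
\La=\bigl\{\la\in\Ort^+(q;\Z)\ :\ \la\equiv\psi(\ga)
\ (\mathrm{mod}\ m)\text{ for some }\ga\in\Ga\bigr\}.
\end{equation}

\begin{prop}\label{P:Cusp}
The group $\La$ is an arithmetic lattice in which the stabilizer of
$[e]$ is $\psi(\Ga)$. Hence $[g]$ is a cusp shape of $\Hy^{n+1}/\La$.
\end{prop}

\begin{proof}
Under reduction modulo $m$, $\La$ is the preimage of a subgroup of a
finite group. It therefore has finite index in $\Ort^+(q;\Z)$ and is an
arithmetic lattice. It contains $\psi(\Ga)$, which fixes $[e]$.

Conversely, let $\la\in\La$ fix $[e]$. After multiplying by an element
of $\psi(\Ga)$, we may assume $\la\equiv I\pmod m$. As $\la$ and
$\la^{-1}$ are integral, $\la e=\pm e$, and the congruence forces $\la
e=e$. By Lemma~\ref{L:Psi}, $\la=\psi(A,v)$, and \eqref{E:Psi} shows
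that $A\equiv I\pmod m$ and $v\in m\Z^n$. Now $A$ lies in
$\Ort(f)\cap\GL(n;\Z)$, which is compact and discrete, hence finite.
So $A=I$ by Lemma~\ref{L:Trace}. Since $v\in m\Z^n\subset L$, we get
$\la=\psi(\tau_v)\in\psi(\Ga)$.
\end{proof}

\begin{prop}\label{P:Dense}
The rational classes are dense in $\mathcal{S}(M)$.
\end{prop}

\begin{proof}
Let $g$ be any flat metric on $M$, with matrix $F$. Choose rational
symmetric matrices $P_k\to F$ and set
\[ F_k=\frac1h\sum_{A\in\theta}A^TP_kA. \]
These matrices are $\theta$--invariant, and they are rational because
$\theta<\GL(n;\Z)$. They converge to $F$ because $F$ is
$\theta$--invariant. For large $k$ they are thus positive definite, and
they define flat metrics $g_k$ on $M=\R^n/\Ga$ with $[g_k]$ rational
and $g_k\to g$ smoothly. The associated representations $\ga\mapsto
F_k^{1/2}\ga F_k^{-1/2}$ into the standard Euclidean group converge as
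well. So $[g_k]\to[g]$, whether $\mathcal{S}(M)$ is topologized by
metrics or, as in \cite{McR06}, by representations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Orbifold}]
Combine Propositions~\ref{P:Cusp} and \ref{P:Dense}.
\end{proof}

The matrix \eqref{E:Psi} also yields the classification of arithmetic
cusp shapes; compare \cite[Thm.~3.7]{McR06} and the related rationality
argument in \cite[\S4]{MS}.

\begin{thm}[Classification of arithmetic shapes]\label{T:Class}
A class $[g]\in\mathcal{S}(M)$ is a cusp shape of an arithmetic
hyperbolic $(n+1)$--orbifold if and only if it is rational.
\end{thm}

\begin{proof}
Proposition~\ref{P:Cusp} realizes the rational classes. For the
converse, let $f$ be arbitrary and suppose that $\psi(\Ga)$ is a cusp
group of an arithmetic lattice in $\Ort^+(q)$. By
Theorem~\ref{T:Arithmetic}(b), some $C\in\GL(n+2;\R)$ conjugates a
finite index subgroup of this lattice into $\GL(n+2;\Z)$. Hence there
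is an integer $d\geq1$ such that $C\psi(\tau_{dv})C^{-1}$ is integral
for all $v\in L$. Let $E$ be the matrix whose only nonzero entry is a
$1$ in the upper right corner. By \eqref{E:Psi},
\[ \bigl(C\psi(\tau_{dv})C^{-1}-I\bigr)^2=2d^2f(v)\,CEC^{-1}. \]
If $a$ is a nonzero entry of $CEC^{-1}$, then $2d^2|a|f$ takes integer
values on $L$.
\end{proof}

\begin{rem}
In the language of \cite[Prop.~3.1]{McR06}, the rational classes are
those induced by a rational form $B$ when $\Ga$ is represented as an
arithmetic subgroup of $\R^n\rtimes\Ort(B)$. The statement of
\cite[Thm.~3.7]{McR06} should be read as allowing every such $B$, and
not only the holonomy average of the standard inner product. For
example, the hexagonal torus is rational, but its lattice is not
similar to a lattice in the standard $\Q^2$.
\end{rem}

\subsection{From orbifolds to manifolds}

No further cover is needed. The next proposition is an explicit
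counterpart, at a finite level, of the fact that the profinite
completion of $\Ga$ is torsion free. The relevance of that fact was
pointed out in \cite[\S3.2]{McR09}; we do not use it.

\begin{prop}\label{P:Torsion}
The lattice $\La$ defined by \eqref{E:Lattice} is torsion free.
\end{prop}

\begin{proof}
All congruences are modulo $m$. Each $\psi(\tau_v)$ has trace $n+2$, so
by Lemma~\ref{L:Trace},
\begin{equation}\label{E:Test}
\text{a finite order element of $\La$ congruent to some
$\psi(\tau_v)$, $v\in L$, is trivial.}
\end{equation}
Let $\la\in\La$ have finite order, with $\la\equiv\psi(\ga)$ and
$\ga\in\Ga$. Since $|\theta|=h$, we have $\ga^h=\tau_v$ for some $v\in
L$. By \eqref{E:Test}, $\la^h=I$. Hence $\psi(\tau_v)\equiv I$, and so
$v\in m\Z^n\subset hL$. Write $v=hw$ with $w\in L$. As $\ga$ commutes
with $\ga^h=\tau_v$, its linear part fixes $v$, and so $\ga$ commutes
with $\tau_w$. Therefore
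\[ (\ga\tau_{-w})^h=\tau_v\tau_{-hw}=1. \]
Since $\Ga$ is torsion free, $\ga=\tau_w$. A second application of
\eqref{E:Test} gives $\la=I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Manifold}]
By Propositions~\ref{P:Cusp} and \ref{P:Torsion}, every rational class
is a cusp shape of an arithmetic hyperbolic manifold $\Hy^{n+1}/\La$.
These classes are dense by Proposition~\ref{P:Dense}.
\end{proof}

In particular, Theorem~\ref{T:Class} holds with manifolds in place of
orbifolds, which recovers \cite[Cor.~6.1]{McR09}.

\end{document}
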